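\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}

\title{Critical chase-escape on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In chase-escape, red invades neighboring white vertices at rate $\lambda$ and blue invades neighboring red vertices at rate $1$. Durrett, Junge, and Tang predicted that red dies out on the ladder when $\lambda=1$, and that the critical value is $1$ on strips of every width. We prove that on every strip red can survive if and only if $\lambda>1$, and we determine the critical and near-critical behavior. The lower bounds are sharp and hold on all infinite graphs of bounded degree.
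\end{abstract}

\maketitle

\section{Introduction}

\emph{Chase-escape} describes a prey that colonizes empty territory while pursued by a predator that can only move onto prey. Each vertex of a connected graph $G$ of bounded degree is white, red, or blue. Across each red--white edge the white endpoint turns red at rate $\lambda>0$. Across each blue--red edge the red endpoint turns blue at rate $1$. At time zero a root $o$ is red, an auxiliary vertex $\mathfrak b$ joined only to $o$ is blue, and everything else is white.

On the half-line the number of red vertices performs a nearest-neighbor random walk. Cycles destroy this description. Blue may take a different route than red, and a red vertex may harm the others by offering blue a shortcut. We study the process on graphs that are one-dimensional at large scales but have arbitrary local structure, with emphasis on the case of equal speeds.

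\subsection{Results}

Write $\R$ for the set of vertices that are red at some time, and let $A=\{|\R|=\infty\}$. Every red vertex eventually turns blue, so on $A$ both colors reach infinitely many vertices. We write $P_\lambda$ and $E_\lambda$ for probability and expectation, and drop $\lambda$ when it is clear.

Call an infinite connected graph a \emph{strip of width $W$} if its vertices can be partitioned into layers $L_k$, indexed by $\Z$ or by $\{0,1,\dots\}$, with $o\in L_0$, so that:
\begin{itemize}
\item each layer induces a nonempty connected subgraph;
\item each edge lies within a layer or joins consecutive layers;
\item at most $W$ edges have an endpoint in any given layer.
\end{itemize}
A strip is \emph{periodic} if some injective map of the vertex set, preserving adjacency and non-adjacency, carries each $L_k$ onto $L_{k+1}$. The product $\Z\times H$ is a periodic strip for every finite connected graph $H$. The \emph{ladder} is the case in which $H$ is a single edge. All two-ended quasi-transitive graphs are strips (Remark~\ref{rem:ends}).

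Our first result gives the phase diagram. It confirms the two predictions made after the ladder theorem in \cite{DJT}.

\begin{thm}\label{thm:main}
On every strip, $P_\lambda(A)>0$ if and only if $\lambda>1$.
\end{thm}

Next we describe how far red gets at the critical value.

\begin{thm}\label{thm:critical}
Let $G$ be a strip of width $W$.
\begin{enumerate}[label=(\roman*)]
\item There is $C=C(W)$ such that for all $n\geq1$
\[
\frac1{8\sqrt n}\leq P_1(|\R|\geq n)\leq\frac C{\sqrt n}.
\]
\item If $G$ is periodic, then $\sqrt n\,P_1(|\R|\geq n)$ converges to a limit in $(0,\infty)$.
\end{enumerate}
\end{thm}

We also find the behavior on either side of the transition.

\begin{thm}\label{thm:near}
Fix $\lambda_0\in(0,1)$. There is $C=C(W,\lambda_0)$ such that the following hold on every strip of width $W$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda>1$, then $1-\lambda^{-1}\leq P_\lambda(A)\leq C(1-\lambda^{-1})$.
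\item If $\lambda_0\leq\lambda<1$, then $(1-\lambda)^{-1}\leq E_\lambda|\R|\leq C(1-\lambda)^{-1}$, and for all $n\geq 1$
\[
\frac1{64n}\,e^{-(1-\lambda)^2n/(2\lambda)}\leq P_\lambda(|\R|\geq n)\leq Ce^{-(1-\lambda)^2n/C}.
\]
\end{enumerate}
\end{thm}

The lower bounds do not use the geometry of a strip. They come from the following result, which shows that the half-line minimizes both $P_\lambda(A)$ and $E_\lambda|\R|$ among infinite graphs.

\begin{thm}\label{thm:general}
Let $G$ be a connected graph of bounded degree, finite or infinite, and let $z$ be a vertex at distance $n$ from $o$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda>1$, then $P_\lambda(z\in\R)\geq1-\lambda^{-1}$.
\item If $\lambda=1$, then $P_\lambda(z\in\R)\geq1/(8\sqrt{n+1})$.
\item If $\lambda<1$ and $G$ is infinite, then $E_\lambda|\R|\geq(1-\lambda)^{-1}$.
\end{enumerate}
\end{thm}

On the half-line rooted at its endpoint, $P_\lambda(A)=1-\lambda^{-1}$ for $\lambda>1$, $P_1(n\in\R)\sim(\pi n)^{-1/2}$, and $E_\lambda|\R|=(1-\lambda)^{-1}$ for $\lambda<1$. So (i) and (iii) are optimal, and (ii) is optimal up to the constant.

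\subsection{Proof methods}

The upper bounds use a renewal structure in the passage times. We define \emph{open gates}, which are local configurations that force both colors through a single edge. Let $X_j$ be the length of time for which the far endpoint of this edge is red, at the $j$th open gate. While $X_j$ is large, its increment is the difference between a blue and a red passage time. The definition of a gate is symmetric in the two colors, so this difference has a symmetric law when $\lambda=1$. Thus $(X_j)$ is a centered random walk, perturbed and killed near zero. In Lemma~\ref{lem:corrector} we show that a bounded correction term absorbs the whole perturbation.

For Theorem~\ref{thm:general} we measure the distance from a set to $z$ by its expected passage time. Red's lead is then the distance from the blue set minus the distance from the set of all colored vertices. Both sets are prevented from growing across the same edges, namely the blue--white ones. Each such edge is worth at least as much to the smaller set, so blue loses more than red does. This makes the lead a submartingale for $\lambda\geq1$ on any graph.

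\subsection{History and context}

Kordzakhia \cite{Kor} located the phase transition on regular trees. Bordenave \cite{Bor} extended this to Galton--Watson trees and proved extinction at the critical value. Kortchemski \cite{Kort} showed that there the critical tail of $|\R|$ has order $1/(n\log^2n)$. In particular $E|\R|$ is finite at criticality on these trees, while Theorem~\ref{thm:critical} shows that it is infinite on strips.

Durrett, Junge, and Tang \cite{DJT} proved that the critical value of the ladder is $1$. Their extinction argument needs blue to be strictly faster than red. They suggested that wider strips behave in the same way, and noted that the case $\lambda=1$ would need a new idea even on the ladder. They also deduced from the shape theorem that red can survive on $\Z^d$ when $\lambda>1$. Theorem~\ref{thm:general}(i) extends this to every infinite graph of bounded degree, with the best constant.

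A conjecture attributed to James Martin (see \cite{DJT}) says that red can survive on $\Z^2$ for some $\lambda<1$. Simulations put the threshold near $1/2$ \cite{TKL,KGD}. We do not settle this conjecture. Theorem~\ref{thm:main} shows that the phenomenon cannot be seen on a strip of any width. Theorem~\ref{thm:general}(ii) shows that on $\Z^d$ with $\lambda=1$ the expected size of $\R\cap[-n,n]^d$ is at least of order $n^{d-1/2}$.

Regeneration at a prescribed local configuration of passage times was used by Ahlberg \cite{Ahl} for one-type first-passage percolation on periodic one-dimensional graphs. Our gates are a two-color version of this device. Expected differences of passage times to a distant target were used to study two-type competition in \cite{HP,GM,Hof}. The drift estimates in Section~\ref{sec:chain} follow the Lyapunov function method described in \cite{MPW}.

\section{Chase-escape between gates}\label{sec:gates}

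In this section and the next, $G$ is a strip of width $W$, $\lambda_0\in(0,1)$ is fixed, and $\lambda\in[\lambda_0,2]$. Positive constants $c$ and $C$ depend only on $W$ and $\lambda_0$ and may change from line to line. We describe the case of layers indexed by $\Z$. For a one-sided strip, omit everything on the negative side.

We build the process from passage times, as in \cite{DJT}. Give each edge $e$, including $\mathfrak bo$, independent mean-one exponential \emph{weights} $r_e$ and $b_e$. Once $e$ has been red--white for time $r_e/\lambda$, it \emph{transmits} red to its white endpoint. Once it has been blue--red for time $b_e$, it transmits blue to its red endpoint. An edge is in each of these states during at most one time interval, so the memoryless property shows that this is chase-escape. Bounded degree rules out explosion. Let $R(x)$ and $B(x)$ be the times at which $x$ turns red and blue. If $x$ transmits red to $y$, then $y$ is already colored when $x$ turns blue. Hence
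\begin{equation}\label{eq:follow}
B(y)\leq B(x)+b_{xy}.
\end{equation}

For $i\geq1$ the sets $L_{3i-2}\cup L_{3i-1}$ and $L_{2-3i}\cup L_{1-3i}$ are \emph{gates}. The layer of a gate closer to $L_0$ is its \emph{inner} layer, and the other is its \emph{outer} layer. In each gate $U$ fix an edge between the two layers, called the \emph{bridge}. Also fix a tree $\mathcal T_U$ made of the bridge and a spanning tree of each layer. On a periodic strip, make these choices translates of one another on each side. Call $U$ \emph{open} if
\begin{itemize}
\item $r_e,b_e<\epsilon:=\lambda_0/(2W)$ for each edge $e$ of $\mathcal T_U$, and
\item $r_e,b_e>2$ for each other edge $e$ with an endpoint in $U$.
\end{itemize}
Different gates involve disjoint sets of at most $2W$ edges. So gates are open independently, each with probability at least some $p=p(W,\lambda_0)>0$.

\begin{lemma}\label{lem:bridge}
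In an open gate $U$, no edge between the two layers other than the bridge ever transmits a color. If red reaches $U$, then all vertices of $U$ turn red, and later they all turn blue within a time interval of length less than $1$.
\end{lemma}

\begin{proof}
For either color, the transmission times of the edges of $\mathcal T_U$ sum to less than $1$. Every other edge touching $U$ has transmission time greater than $1$.

Suppose red first reaches $U$ at time $t$. The first vertex of $U$ to turn blue does so through an edge from outside $U$. That edge cannot be blue--red before time $t$, so $U$ contains no blue vertex up to time $t+1$. Red therefore spreads freely along $\mathcal T_U$ and fills $U$ before time $t+1$. Let $t'>t+1$ be the time at which blue first reaches $U$. No vertex of $U$ is white by then, so blue fills $U$ before time $t'+1$.

An edge with both endpoints in $U$ is thus red--white for less than one unit of time, and blue--red for less than one unit of time. It cannot transmit unless it belongs to $\mathcal T_U$.
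\end{proof}

Removing edges that never transmit does not change the trajectory. So in every open gate we remove all edges between the two layers except the bridge. These bridges are now cut edges. The blue set and the colored set are both connected and contain $\mathfrak b$. Hence each color crosses these bridges only in the direction away from the root.

Let $v_j$ be the outer endpoint of the bridge in the $j$th open gate on the positive side. For $j\geq1$, \emph{block $j$} is the subgraph induced by $v_{j+1}$ and the vertices between the $j$th and $(j+1)$st of these bridges. It is connected, contains $v_j$, and has $v_{j+1}$ as a leaf. Define $v_{-j}$ and block $-j$ in the same way on the negative side. Block $0$ consists of $v_1$, $v_{-1}$, and everything between their bridges, including $\mathfrak b$. We state results for the positive side. Each has a mirror image.

Set $X_j=B(v_j)-R(v_j)$ if $v_j\in\R$, and $X_j=0$ otherwise. Then $X_j$ is determined by blocks $0,\dots,j-1$ and their weights, and $X_j=0$ implies $X_{j+1}=0$. Let $N_j$ be the number of vertices of block $j$ other than $v_{j+1}$, and put
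\[
M_j=N_j+\sum_{e\text{ in block }j}\left(\frac{r_e}{\lambda_0}+b_e\right).
\]
For $j\geq1$, let $T_j^r$ and $T_j^b$ be the least $r$-weight and the least $b$-weight of a path from $v_j$ to $v_{j+1}$ in block $j$. Define
\[
\xi_j=T_j^b-T_j^r/\lambda,
\]
and note that $|\xi_j|\leq M_j$.

\begin{lemma}\label{lem:recursion}
We have $X_1\leq M_0$, and $X_{j+1}\leq X_j+M_j$ for $j\geq1$. If $X_j>M_j$, then every vertex of block $j$ belongs to $\R$ and $X_{j+1}=X_j+\xi_j$.
\end{lemma}

\begin{proof}
Suppose $v_{j+1}\in\R$. The path along which red was transmitted from $v_j$ to $v_{j+1}$ lies in block $j$. Summing \eqref{eq:follow} along it gives $B(v_{j+1})\leq B(v_j)+M_j$, while $R(v_{j+1})\geq R(v_j)$. This proves the bound on $X_{j+1}$. The bound on $X_1$ follows in the same way from $B(o)=b_{\mathfrak bo}$.

No vertex of block $j$ is blue before time $B(v_j)$. Until then red performs first-passage percolation in the block, started from $v_j$. If $X_j>M_j$, red fills the block before time $B(v_j)$, and $R(v_{j+1})=R(v_j)+T_j^r/\lambda$. Blue then performs first-passage percolation on a completely red block, so $B(v_{j+1})=B(v_j)+T_j^b$.
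\end{proof}

For $j\geq1$ let $\F_j$ be generated by the locations and weights of all blocks with index less than $j$, including those on the negative side. Write $E^j$ and $P^j$ for expectation and probability given $\F_j$.

\begin{lemma}\label{lem:block}
There is $\gamma=\gamma(W,\lambda_0)\in(0,1]$ such that the following hold almost surely for each $j\geq1$.
\begin{enumerate}[label=(\roman*)]
\item $E^je^{5\gamma M_j}\leq C$. Also $Ee^{5\gamma M_0}\leq C$.
\item $E^j\xi_j=(1-\lambda^{-1})\mu_j$ with $2\leq\mu_j\leq C$. If $\lambda=1$, the conditional law of $\xi_j$ is symmetric.
\item The conditional law of $\xi_j$ has a density bounded by $C$.
\item $P^j(X_{j+1}=0)\geq e^{-2WX_j}$.
\end{enumerate}
If $G$ is periodic, then $(\xi_j,N_j)$ is independent of $\F_j$ and its law does not depend on $j$.
\end{lemma}

\begin{proof}
Let $U$ be the $j$th open gate. The event that a given gate is open restricts each weight separately. So, given $\F_j$, the weights beyond the bridge of $U$ are independent. Those on edges touching $U$ are exponentials conditioned to be less than $\epsilon$ or greater than $2$, and the rest are unconditioned. This gives the assertion about periodic strips.

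(i) Let $K$ be the number of gates after $U$ up to and including the next open one. Then $P^j(K\geq k)\leq(1-p)^{k-1}$. Consider the first $3k$ layers beyond the bridge of $U$. Let $Y_k$ be their number of vertices, plus the sum of $r_e/\lambda_0+b_e$ over the edges beyond that bridge which touch them. On $\{K=k\}$ we have $M_j\leq Y_k$. The sum involves at most $6Wk$ independent weights, each stochastically at most $2$ plus a mean-one exponential. Hence $E^je^{10\gamma Y_k}\leq(1+p)^k$ if $\gamma$ is small enough. By the Cauchy--Schwarz inequality,
\[
E^je^{5\gamma M_j}\leq\sum_{k\geq1}(1-p)^{(k-1)/2}(1+p)^{k/2}\leq C.
\]
The same argument, applied on both sides of $L_0$, handles $M_0$.

(ii) Exchanging $r_e$ and $b_e$ on all edges beyond the bridge of $U$ preserves the conditional law and the set of open gates. So $(T_j^r,T_j^b)$ is conditionally exchangeable, and we may take $\mu_j=E^jT_j^r$. The upper bound on $\mu_j$ follows from (i). The lower bound holds because every edge leading onward from the outer layer of $U$ has weight greater than $2$.

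(iii) The $b$-weight of the bridge ending at $v_{j+1}$ is a summand of $T_j^b$. Given the location of that bridge and all other weights, it has density at most $(1-e^{-\epsilon})^{-1}$.

(iv) We may assume $X_j>0$. A vertex $y$ in the outer layer of $U$ has $R(y)\geq R(v_j)$, and $B(y)<B(v_j)+1$ by Lemma~\ref{lem:bridge}. So it is red for less than $X_j+1$ units of time. At most $W$ edges lead onward from this layer. With conditional probability at least $e^{-2WX_j}$ they all have $r_e>2+2X_j$. As $\lambda\leq2$, none of them then transmits red.
\end{proof}

\begin{remark}\label{rem:ends}
Suppose $G$ has bounded degree and every vertex is within distance $D$ of a geodesic ray or line $(x_i)$. Attach each vertex off the geodesic to a neighbor closer to the geodesic. This splits the vertices into trees rooted at the $x_i$. The roots of adjacent vertices have indices differing by at most $2D+1$. Grouping the trees in runs of $2D+1$ consecutive indices shows that $G$ is a strip, after relabeling or merging initial layers so that $o\in L_0$. A two-ended quasi-transitive graph contains a geodesic line and is quasi-isometric to $\Z$, so it is of this form.
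\end{remark}

\section{Properties of the sequence $(X_j)$}\label{sec:chain}

\subsection{Drift estimates}

For $0<|s|\leq\gamma$ let $\varphi_s(x)=(1-e^{-sx})/s$, and let $\varphi_0(x)=x$. These functions satisfy
\begin{equation}\label{eq:add}
\varphi_s(x+y)=\varphi_s(x)+e^{-sx}\varphi_s(y).
\end{equation}
We call $E^jV(X_{j+1})-V(X_j)$ the \emph{drift} of a function $V$.

\begin{lemma}\label{lem:drift}
For $0\leq s\leq\gamma$,
\begin{equation}\label{eq:free}
E^j\varphi_s(\xi_j)\leq E^j\xi_j-c_1s
\qquad\text{and}\qquad
E^j\varphi_{-s}(\xi_j)\leq E^j\xi_j+Cs.
\end{equation}
For $|s|\leq\gamma$, on $\{X_j=x>0\}$ the drift of $\varphi_s$ is at most
\[
e^{-sx}E^j\varphi_s(\xi_j)+C_1e^{-2\gamma x}.
\]
Here $c_1,C_1>0$ depend only on $W$ and $\lambda_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}(iii) there is a constant $t\in(0,1]$ with $P^j(|\xi_j|\geq t)\geq1/2$. For $0<s\leq\gamma$, the quantity $y-\varphi_s(y)=(e^{-sy}-1+sy)/s$ is nonnegative, and it is at least $st^2/3$ when $|y|\geq t$. This gives the first inequality in \eqref{eq:free}. The second follows from $\varphi_{-s}(y)\leq y+sy^2e^{s|y|}/2$ and Lemma~\ref{lem:block}(i).

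By Lemma~\ref{lem:recursion}, $X_{j+1}=x+\xi_j$ unless $M_j\geq x$. In that case both numbers lie in $[-M_j,2M_j]$, where $|\varphi_s'|\leq e^{2\gamma M_j}$. Therefore
\[
E^j\bigl|\varphi_s(X_{j+1})-\varphi_s(x+\xi_j)\bigr|
\leq E^j\bigl[3M_je^{2\gamma M_j};M_j\geq x\bigr]\leq C_1e^{-2\gamma x}.
\]
Now apply \eqref{eq:add}.
\end{proof}

The next lemma uses killing near zero, and concavity away from zero, to pay for the error term.

\begin{lemma}\label{lem:corrector}
There are $\lambda_1\in(1,2]$ and a function $\Psi$, both depending only on $W$ and $\lambda_0$, with $\Psi(0)=0$ and $c\leq\Psi\leq C$ on $(0,\infty)$, such that the following holds. If $\lambda\in[\lambda_0,\lambda_1]$, then on $\{X_j=x>0\}$ the drift of $\Psi$ is at most $-e^{-\gamma x}$.
\end{lemma}

\begin{proof}
Put $a=c_1\gamma/4$. By Lemma~\ref{lem:block}(ii) we can choose $\lambda_1$ so that $E^j\xi_j\leq2a$ whenever $\lambda\leq\lambda_1$. Choose $x_0>0$ with $C_1e^{-\gamma x_0}\leq a$. By Lemma~\ref{lem:drift}, the drift of $\varphi_\gamma$ is at most
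\[
-2ae^{-\gamma x}+C_1e^{-2\gamma x}\leq-ae^{-\gamma x}+C_1\ind\{x\leq x_0\}.
\]
By Lemma~\ref{lem:block}(iv), the drift of $\ind_{(0,\infty)}$ is at most $-e^{-2Wx_0}\ind\{x\leq x_0\}$. So we may take
$\Psi=a^{-1}\bigl(\varphi_\gamma+C_1e^{2Wx_0}\ind_{(0,\infty)}\bigr)$.
\end{proof}

From here to the end of the section, assume $\lambda\in[\lambda_0,\lambda_1]$. Summing the drift of $\Psi$ over $j$ gives
\begin{equation}\label{eq:green}
\sum_{j\geq1}E\bigl[e^{-\gamma X_j};X_j>0\bigr]\leq C.
\end{equation}
Let $D_j=\{0<X_j\leq M_j\}$. Lemma~\ref{lem:block}(i) gives $E^j[M_j;M_j\geq x]\leq Ce^{-\gamma x}$, so \eqref{eq:green} implies
\begin{equation}\label{eq:errors}
\sum_{j\geq1}E[M_j;D_j]\leq C.
\end{equation}
For $|s|\leq\gamma$ define $V_s=\varphi_s+C_1\Psi$ on $[0,\infty)$. Then $V_s(0)=0$ and $V_s\geq c$ on $(0,\infty)$. Lemmas~\ref{lem:drift} and~\ref{lem:corrector} combine to give
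\begin{equation}\label{eq:V}
E^jV_s(X_{j+1})-V_s(X_j)\leq\ind\{X_j>0\}\,e^{-sX_j}E^j\varphi_s(\xi_j).
\end{equation}
For $s\geq0$ we also have $V_s(x)\leq C(1+x)$.

\subsection{The number of gates that red passes}

Let $\tau$ be the number of $j\geq1$ with $X_j>0$, so that $\{\tau\geq m\}=\{X_m>0\}$.

\begin{prop}\label{prop:tau}
After decreasing $\lambda_1>1$ if necessary, the following hold for all $m\geq1$.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda=1$, then $P(\tau\geq m\mid\F_1)\leq C(1+X_1)/\sqrt m$.
\item If $1<\lambda\leq\lambda_1$, then $P(\tau=\infty)\leq C(\lambda-1)$.
\item If $\lambda_0\leq\lambda<1$, then $E\tau\leq C/(1-\lambda)$ and $P(\tau\geq m)\leq Ce^{-c(1-\lambda)^2m}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Here $E^j\xi_j=0$. By \eqref{eq:V}, $V_0(X_j)$ is a supermartingale, so $E[X_j\mid\F_1]\leq C(1+X_1)$. For $0<s\leq\gamma$, summing \eqref{eq:V} and using \eqref{eq:free} gives
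\[
c_1s\sum_{j\geq1}E\bigl[e^{-sX_j};X_j>0\mid\F_1\bigr]\leq V_s(X_1)\leq C(1+X_1).
\]
Since $1\leq e^{-sx}+sx$, we obtain
\[
mP(\tau\geq m\mid\F_1)\leq\sum_{j=1}^mP(X_j>0\mid\F_1)\leq C(1+X_1)(s^{-1}+sm).
\]
Take $s=\gamma/\sqrt m$.

(ii) By Lemma~\ref{lem:block}(ii) and \eqref{eq:free}, there is a constant $C_2$ such that $s=C_2(\lambda-1)$ satisfies $E^j\varphi_s(\xi_j)\leq0$, provided $\lambda_1$ is small enough that $s\leq\gamma$. So $V_s(X_j)$ is a nonnegative supermartingale. On $\{\tau=\infty\}$, \eqref{eq:green} forces $X_j\to\infty$, and hence $\liminf V_s(X_j)\geq1/s$. Fatou's lemma gives $P(\tau=\infty)\leq sEV_s(X_1)\leq Cs$.

(iii) Now $E^j\xi_j\leq-2(1-\lambda)$. Summing \eqref{eq:V} with $s=0$ gives $2(1-\lambda)E\tau\leq EV_0(X_1)\leq C$. Next take $s=c(1-\lambda)\leq\gamma$, with $c$ small enough that \eqref{eq:free} gives $E^j\varphi_{-s}(\xi_j)\leq-(1-\lambda)$. Since $V_{-s}(x)\leq Ce^{sx}/s$, it follows from \eqref{eq:V} that
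\[
E^jV_{-s}(X_{j+1})\leq\bigl(1-c(1-\lambda)^2\bigr)V_{-s}(X_j).
\]
Also $EV_{-s}(X_1)\leq C+E[M_0e^{\gamma M_0}]\leq C$, and $V_{-s}(X_m)\geq c$ on $\{\tau\geq m\}$. This proves the tail bound.
\end{proof}

For periodic strips we use two classical facts. The first is the local limit theorem for densities \cite[Chapter VII]{Pet}. If i.i.d.\ variables have mean zero, variance $\sigma^2\in(0,\infty)$, and a bounded density, then the density $p_k$ of the sum of $k$ of them satisfies
\begin{equation}\label{eq:llt}
\sup_y\Bigl|\sigma\sqrt{2\pi k}\,p_k(y)-e^{-y^2/(2\sigma^2k)}\Bigr|\to0.
\end{equation}
The second is the monotone density theorem \cite[Theorem 1.7.2]{BGT}. If $u_m$ is nonincreasing and $n^{-1/2}\sum_{m\leq n}u_m\to2\kappa$, then $\sqrt m\,u_m\to\kappa$.

\begin{prop}\label{prop:exact}
If $G$ is periodic and $\lambda=1$, then $\sqrt m\,P(\tau\geq m)$ converges to a finite limit.
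\end{prop}

\begin{proof}
By Lemma~\ref{lem:block}, the $\xi_j$ are i.i.d.\ and symmetric, with a bounded density and variance $\sigma^2\in(0,\infty)$. Define
\[
F_k(x)=E\operatorname{sgn}(x+\xi_1+\dots+\xi_k),\qquad k\geq0,
\]
with $\operatorname{sgn}0=0$. Then $F_k(0)=0$ and $F_{k+1}(x)=EF_k(x+\xi_1)$. For $k\geq1$, symmetry gives $F_k(x)=\int_{-x}^xp_k$. So \eqref{eq:llt} shows that $F_k$ has Lipschitz constant $O(k^{-1/2})$ and that $\sqrt kF_k(x)\to\omega x$, where $\omega=\sqrt{2/\pi}/\sigma$. Put $\Phi_k=F_0+\dots+F_{k-1}$. For a constant $C_G$ depending on the strip,
\begin{equation}\label{eq:Phi}
|\Phi_k(x)-\Phi_k(y)|\leq2+C_G\sqrt k\,|x-y|
\qquad\text{and}\qquad
\frac{\Phi_k(x)}{\sqrt k}\to2\omega x.
\end{equation}

We have $P(\tau\geq m)=EF_0(X_m)$. For $1\leq j<m$, independence of $\xi_j$ from $\F_j$ gives $EF_{m-j}(X_j)=E[F_{m-j-1}(X_j+\xi_j);X_j>0]$. Hence, by Lemma~\ref{lem:recursion},
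\[
EF_{m-j-1}(X_{j+1})-EF_{m-j}(X_j)
=E\bigl[F_{m-j-1}(X_{j+1})-F_{m-j-1}(X_j+\xi_j);D_j\bigr].
\]
Summing over $j<m$ and then over $m\leq n$ yields
\[
\sum_{m=1}^nP(\tau\geq m)=E\Phi_n(X_1)
+\sum_{j=1}^{n-1}E\bigl[\Phi_{n-j}(X_{j+1})-\Phi_{n-j}(X_j+\xi_j);D_j\bigr].
\]
Divide by $\sqrt n$. By \eqref{eq:Phi}, the first integrand is at most a constant times $M_0$. The $j$th integrand in the sum is at most a constant times $M_j\ind_{D_j}$ in absolute value. By \eqref{eq:errors} and dominated convergence, the right side tends to the finite limit
\[
2\omega\Bigl(EX_1+\sum_{j\geq1}E[X_{j+1}-X_j-\xi_j;D_j]\Bigr).
\]
The monotone density theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Now $G$ is any connected graph of bounded degree, with $\mathfrak b$ attached. Fix $z$ at distance $n\geq1$ from $o$. Parts (i) and (ii) are trivial when $n=0$. Give the edges auxiliary independent mean-one exponential weights. For a nonempty vertex set $S$, let $T(S)$ be the infimum of the weights of paths from $S$ to $z$. Define the deterministic quantities
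\[
f(S)=ET(S)\qquad\text{and}\qquad\Delta_y(S)=f(S)-f(S\cup\{y\}).
\]

\begin{lemma}\label{lem:f}
Let $S\subseteq S'$ be finite nonempty sets that do not contain $z$.
\begin{enumerate}[label=(\roman*)]
\item $\Delta_y(S)\geq\Delta_y(S')\geq0$ for every vertex $y$.
\item The sum of $\Delta_y(S)$ over all edges $xy$ with $x\in S$ and $y\notin S$ equals $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $T(S\cup\{y\})=\min\{T(S),T(\{y\})\}$, we have $\Delta_y(S)=E[(T(S)-T(\{y\}))^+]$. Part (i) follows because $T(S)\geq T(S')$.

Suppose $k$ edges leave $S$. In computing $T(S)$ we may restrict to paths that use exactly one of them. Subtracting the smallest of their $k$ weights from each of them therefore lowers $T(S)$ by that smallest weight, which has mean $1/k$. Afterward a uniformly chosen edge $xy$ among them has weight zero. By the memoryless property, all other weights are independent mean-one exponentials. Hence
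\[
f(S)=\frac1k+\frac1k\sum_{xy}f(S\cup\{y\}),
\]
which rearranges to (ii).
\end{proof}

Consider a configuration in which $z$ is white. Let $\mathcal B$ be the blue set, and let $\mathcal C$ be the set of red or blue vertices. Summing over edges $xy$, put
\[
m_r=\sum_{x\text{ red},\ y\text{ white}}\Delta_y(\mathcal C),
\qquad
m_b=\sum_{x\text{ blue},\ y\text{ red}}\Delta_y(\mathcal B).
\]

\begin{lemma}\label{lem:flux}
In every such configuration, $m_r\geq m_b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:f}, applied to $\mathcal B\subseteq\mathcal C$,
\[
1-m_r=\sum_{x\text{ blue},\ y\text{ white}}\Delta_y(\mathcal C)
\leq\sum_{x\text{ blue},\ y\text{ white}}\Delta_y(\mathcal B)=1-m_b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(\mathcal B_k,\mathcal C_k)$ be the jump chain, frozen once $z$ turns red or no red vertex remains. Define
\[
a_k=f(\mathcal C_k)\qquad\text{and}\qquad g_k=f(\mathcal B_k)-f(\mathcal C_k).
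\]
Then $0\leq a_k\leq a_0\leq n$, $g_0=1$, and $0\leq g_k\leq n+1$.

Let $q$ be the total jump rate in the current state. Each red--white edge $xy$ makes the next jump with probability $\lambda/q$. This lowers $a$ and raises $g$ by $\Delta_y(\mathcal C_k)$. Each blue--red edge $xy$ makes the next jump with probability $1/q$. This lowers $g$ by $\Delta_y(\mathcal B_k)$ and leaves $a$ unchanged. By Lemma~\ref{lem:f}, each of these amounts $\Delta$ lies in $[0,1]$. So convexity gives
\begin{equation}\label{eq:convex}
\theta^\Delta-1\leq\Delta(\theta-1)\qquad\text{for all }\theta>0.
\end{equation}
By \eqref{eq:follow}, every red vertex eventually turns blue. On $\{z\notin\R\}$ the sets $\mathcal B_k$ and $\mathcal C_k$ therefore increase to the same set. By dominated convergence, $f(\mathcal B_k)$ and $f(\mathcal C_k)$ then have the same limit. That is,
\begin{equation}\label{eq:fail}
g_k\to0\qquad\text{almost surely on }\{z\notin\R\}.
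\end{equation}

(i) Let $H_k=\lambda^{-g_k}$. By \eqref{eq:convex} and Lemma~\ref{lem:flux}, the expected change in $H_k$ at each step is at most
\[
\frac{H_k}q\bigl(\lambda(\lambda^{-1}-1)m_r+(\lambda-1)m_b\bigr)
=\frac{H_k}q(\lambda-1)(m_b-m_r)\leq0.
\]
So $H_k$ is a nonnegative supermartingale, and \eqref{eq:fail} gives $P(z\notin\R)\leq H_0=\lambda^{-1}$.

(ii) Let $s=(n+1)^{-1/2}$ and $H_k=(1-s^2)^{-a_k}(1+s)^{-g_k}$. A red jump multiplies $H_k$ by $(1-s)^\Delta$, and a blue jump multiplies it by $(1+s)^\Delta$. By \eqref{eq:convex}, the expected change is at most $H_ks(m_b-m_r)/q\leq0$. By \eqref{eq:fail}, $\lim H_k\geq1$ on $\{z\notin\R\}$.

Let $K$ be the first $k$ with $g_k\geq3/s$. On $\{K<\infty\}$, the conditional probability of $\{z\notin\R\}$ at step $K$ is at most
\[
H_K\leq(1+1/n)^n(1+s)^{-3/s}\leq e/8<1/2.
\]
Thus $P(K<\infty)\leq2P(K<\infty,z\in\R)$. On the other hand, $g_k$ is a bounded submartingale by Lemma~\ref{lem:flux}, and $g_{k\wedge K}\leq3/s+1\leq4/s$. Optional stopping and \eqref{eq:fail} give
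\[
1\leq\frac4s\bigl(P(K<\infty)+P(K=\infty,z\in\R)\bigr)\leq\frac8sP(z\in\R).
\]

(iii) We may assume $E|\R|<\infty$. Let $\eta=\lambda^{-1}-1$. A red jump raises $g_k-\eta a_k$ by $\Delta/\lambda$, and a blue jump lowers it by $\Delta$. Its expected change is $(m_r-m_b)/q\geq0$, so it is a bounded submartingale. Letting $k\to\infty$,
\[
1\leq Eg_\infty+\eta E(a_0-a_\infty)\leq(n+1)P(z\in\R)+\eta\,(E|\R|-1).
\]
The second inequality uses \eqref{eq:fail} and the fact that each red jump lowers $a$ by at most $1$. Since $G$ is infinite we may let $n\to\infty$. Then $(n+1)P(z\in\R)\leq(n+1)P(|\R|\geq n+1)\to0$. We conclude that $E|\R|\geq1+\eta^{-1}=(1-\lambda)^{-1}$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main}, \ref{thm:critical}, and~\ref{thm:near}}

Write $\tau^+=\tau$, and let $\tau^-$ be its counterpart on the negative side. If both are less than $m$, then $|\R|\leq\sum_{|j|<m}M_j$. By Lemma~\ref{lem:block}(i), $E\exp(\gamma\sum_{|j|<m}M_j)\leq C^{2m}$. Markov's inequality then provides a constant $c_2>0$ such that, for all $\lambda\in[\lambda_0,2]$,
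\begin{equation}\label{eq:size}
P(|\R|\geq n)\leq P(\tau^+\geq c_2n)+P(\tau^-\geq c_2n)+Ce^{-cn}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Take $\lambda_0=1/2$ and $\lambda=1$. The upper bound in (i) follows from \eqref{eq:size}, Proposition~\ref{prop:tau}(i), and $EX_{\pm1}\leq EM_0\leq C$. For the lower bound, apply Theorem~\ref{thm:general}(ii) to a vertex at distance $n-1$ from $o$.

For (ii), let $Z^\pm=\sum_{j=1}^{\tau^\pm}N_{\pm j}$. By Lemma~\ref{lem:recursion}, a block $j\neq0$ with $X_j>0$ is contained in $\R$ unless $D_j$ occurs. So
\[
\bigl||\R|-Z^+-Z^-\bigr|\leq M_0+\sum_{j\neq0}M_j\ind_{D_j}.
\]
The right side has finite mean by \eqref{eq:errors}. For fixed $\delta\in(0,1)$ it therefore exceeds $\delta n$ with probability $O(1/n)$. As $\delta$ is arbitrary, it suffices to show that $\sqrt n\,P(Z^++Z^-\geq n)$ converges.

On each side the $N_{\pm j}$ are i.i.d.\ with an exponential moment and some mean $\nu^\pm$. By Chernoff's bound and a union bound, the event that
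\[
\Bigl|\sum_{j=1}^kN_{\pm j}-\nu^\pm k\Bigr|>\delta(k+n)\quad\text{for some }k\geq1
\]
has probability exponentially small in $n$. Together with Proposition~\ref{prop:exact}, this shows that $\sqrt n\,P(Z^\pm\geq n)$ converges to a finite limit $\kappa^\pm$.

Since $\tau^-$ is $\F_1$-measurable, applying Proposition~\ref{prop:tau}(i) first on the positive side and then on the negative side gives
\[
P(\tau^+\geq m,\tau^-\geq m)\leq\frac C{\sqrt m}E[1+M_0;\tau^-\geq m]\leq\frac CmE[(1+M_0)^2].
\]
With the previous Chernoff bound, this yields $P(Z^+\geq\delta n,Z^-\geq\delta n)=O(1/n)$. Hence, up to errors of order $1/n$, the probability $P(Z^++Z^-\geq n)$ lies between
\[
P(Z^+\geq n)+P(Z^-\geq n)
\quad\text{and}\quad
P(Z^+\geq(1-\delta)n)+P(Z^-\geq(1-\delta)n).
\]
Letting $n\to\infty$ and then $\delta\to0$ gives the limit $\kappa^++\kappa^-$. It is positive by (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
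(i) Letting $z$ tend to infinity in Theorem~\ref{thm:general}(i) gives the lower bound. All blocks are finite, so $A=\{\tau^+=\infty\}\cup\{\tau^-=\infty\}$. Proposition~\ref{prop:tau}(ii) then gives the upper bound for $\lambda\leq\lambda_1$. For $\lambda>\lambda_1$ it holds after increasing $C$.

(ii) The lower bound on the mean is Theorem~\ref{thm:general}(iii). By Lemma~\ref{lem:block}(i),
\[
E|\R|\leq EM_0+\sum_{j\neq0}E[M_j;X_j>0]\leq C(1+E\tau^++E\tau^-).
\]
Both upper bounds now follow from Proposition~\ref{prop:tau}(iii) and \eqref{eq:size}.

For the remaining lower bound we compare with $\lambda=1$. The event $\{|\R|\geq n\}$ is determined by the first $2n$ steps of the jump chain. Let $\Lambda$ be the likelihood ratio of $P_1$ to $P_\lambda$ for these steps. In a state with $u$ red--white edges and $w$ blue--red edges, the next jump is red with probability $\lambda u/(\lambda u+w)$. Given its color, the edge is uniform. So the one-step likelihood ratio has conditional second moment
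\[
1+\frac{(1-\lambda)^2uw}{\lambda(u+w)^2}\leq1+\frac{(1-\lambda)^2}{4\lambda}
\]
under $P_\lambda$. Therefore $E_\lambda\Lambda^2\leq e^{(1-\lambda)^2n/(2\lambda)}$. By Theorem~\ref{thm:critical}(i) and the Cauchy--Schwarz inequality,
\[
\frac1{64n}\leq P_1(|\R|\geq n)^2\leq P_\lambda(|\R|\geq n)\,E_\lambda\Lambda^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:near}(i) gives $P_\lambda(A)>0$ for $\lambda>1$. Theorem~\ref{thm:critical}(i) gives $P_1(A)=0$. For $\lambda<1$, Theorem~\ref{thm:near}(ii) with $\lambda_0=\lambda$ gives $E_\lambda|\R|<\infty$, and so $P_\lambda(A)=0$.
\end{proof}

\end{document}
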